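\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{The least singular value of a shifted random matrix:\\ optimal dependence on the shift}
\author{Claude}
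\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_n$ be an $n\times n$ matrix whose entries are independent copies of a complex random variable $z$ with mean $0$ and variance $1$. We prove that, for every fixed complex matrix $M$ of operator norm $O(n)$,
\[
\Pr(s_n(M+N_n)\le\eta)\lesssim\sqrt n\,\eta+e^{-cn},
\]
and that $\sqrt n\,\eta$ may be replaced by $n\eta^2$ unless $z$ is supported on a line. Both terms, and the range of $\|M\|$, are optimal up to constants.

For larger shifts of polynomial norm we determine the loss in the first term up to a constant in the exponent. We also show that if $\|M\|\le n^\gamma$ and $\gamma,A\ge1$, then $s_n(M+N_n)\ge n^{-A-O(\gamma\sqrt A)}$ with probability $1-O(n^{-A})$. This closes the gap between a bound of Tao and Vu and an example of Jain, Sah and Sawhney.

The main ingredients are a counting theorem for the inverse Littlewood--Offord problem that holds down to exponentially small scales, and a reduction to normal vectors that loses only a constant factor even when the singular vectors are localized.
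\end{abstract}

\section{Introduction}

Let $z$ be a complex random variable with mean $0$ and variance $1$, and let $N_n$ be an $n\times n$ matrix of independent copies of $z$. The strong circular law of Tao and Vu \cite{TVcirc} says that the eigenvalues of $N_n/\sqrt n$ almost surely equidistribute in the unit disc. Its proof, like the smoothed analysis of the condition number, needs a lower bound on the least singular value $s_n(M+N_n)$ for a deterministic shift $M$.

For real Gaussian entries, Sankar, Spielman and Teng \cite{SST} proved $\Pr(s_n(M+N_n)\le\eta)\lesssim\sqrt n\,\eta$ for every real $M$. When $z$ has atoms, the size of $M$ matters. Tao and Vu \cite{TV08,TV10} showed that for all $\gamma,A\ge1$ there is $A'$ such that
\begin{equation}\label{eq:TV}
\Pr\bigl(s_n(M+N_n)\le n^{-A'}\bigr)\lesssim n^{-A}\qquad\text{whenever }\|M\|\le n^\gamma .
\end{equation}
Up to an additional term $\Pr(\|N_n\|\ge n^\gamma)$, they obtained $A'=O(\gamma A)$. Our starting point is the theorem of Jain \cite{Jain19} that
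\begin{equation}\label{eq:Jain}
\Pr(s_n(M+N_n)\le\eta)\lesssim n^{5/2}\eta+\exp(-cn^{1/50})\qquad\text{whenever }\|M\|\le n^{0.51}.
\end{equation}
With other exponents, his method reaches $\|M\|\le n^{3/4-\epsilon}$.

The best bound one can hope for in general is $C\sqrt n\,\eta+Ce^{-cn}$. For real matrices it was proved by Rudelson and Vershynin \cite{RV08} for subgaussian $z$ and $\|M\|=O(\sqrt n)$. It was extended to finite variance by Rebrova and Tikhomirov \cite{RT} for $M=0$, and by Livshyts, Tikhomirov and Vershynin \cite{LTV} for $\|M\|_{\HS}=O(n)$. Jain, Sah and Sawhney \cite{JSS} proved it for subgaussian $z$ when a positive proportion of the singular values of $M$ are $O(\sqrt n)$.

In the complex case, Pan and Zhou \cite{PZ} proved this bound under a third moment assumption, on the event $\|M+N_n\|=O(\sqrt n)$. Luh \cite{Luh} obtained $Cn\eta^2+Ce^{-cn}$ when $\Re z,\Im z$ are i.i.d.\ subgaussian and $\|M\|=O(\sqrt n)$. For general $z$ and $\|M\|_{\HS}=O(n)$, Jain and Silwal \cite{JS} obtained $C\sqrt n\,\eta+C\exp(-c\eta^2n^2)$.

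All of these sharp results need many singular values of $M$ to be $O(\sqrt n)$. Without that assumption, Dong \cite{Dong} proved the bound $Cn^{2\gamma-1/2}\eta+C\exp(-cn^{2-2\gamma})$ for real subgaussian $z$ and real $M$ with $\|M\|\le n^\gamma$, $1/2<\gamma<1$. Jain \cite{Jain21} allowed $\|M\|\le\exp(n^c)$, with error term $\exp(-n^c)$ and a much weaker dependence on $\eta$.

We obtain the optimal bound under the assumptions on $z$ made in \eqref{eq:Jain}. Put $\kappa=1$ if $z$ is supported on a line in $\C$, and $\kappa=2$ otherwise.

\begin{theorem}\label{thm:main}
Let $z$ be a complex random variable with mean $0$ and variance $1$. Let $\gamma\ge1$ and $1\le K\le n^{\gamma-1}$, and let $M$ be a complex $n\times n$ matrix with $\|M\|\le Kn$. Then, for all $\eta\ge0$,
\[
\Pr(s_n(M+N_n)\le\eta)\le CK^{C_0\gamma}(\sqrt n\,\eta)^\kappa+Ce^{-cn}.
\]
Here $C_0$ is an absolute constant and $C,c>0$ depend only on $z$ and $\gamma$. In particular, if $\|M\|=O(n)$, the probability is $O((\sqrt n\,\eta)^\kappa+e^{-cn})$.
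\end{theorem}

\begin{theorem}\label{thm:poly}
Let $z$ be as above, let $\gamma,A\ge1$, and let $\|M\|\le n^\gamma$. Then
\[
\Pr\bigl(s_n(M+N_n)\le n^{-A-C_0\gamma\sqrt A}\bigr)\le Cn^{-A},
\]
where $C_0$ is an absolute constant and $C$ depends only on $z,\gamma,A$.
\end{theorem}

\begin{remark}
(1) The term $(\sqrt n\,\eta)^\kappa$ is attained by real and complex Gaussian matrices \cite{Edelman}. The term $e^{-cn}$ is needed when $z$ has an atom.

(2) Let $z$ take the values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$, and let $M=\mathrm{diag}(L,\dots,L,0)$ with $L\ge n$. It is proved in \cite{JSS} that, for each fixed positive integer $t$ and large $n$,
\[
\Pr\bigl(s_n(M+N_n)\le C_t(\sqrt n/L)^t\bigr)\ge c_tn^{-t(t-1)/4}.
\]
Rescaling $z$ to unit variance affects only the constants. The case $t=1$, an example of Rudelson, shows that the bound $C\sqrt n\,\eta+Ce^{-cn}$ fails when $\|M\|/n\to\infty$. The case $t=\lceil\gamma\rceil$, $L=n^\gamma$ shows that $K^{C_0\gamma}$ cannot be replaced by $o(K^{3\gamma/4})$. The case $t=\lceil\sqrt A\rceil$ shows that \eqref{eq:TV} requires $A'\ge\gamma\sqrt A/2$, and Gaussian matrices require $A'\ge A$. So both theorems are optimal up to the constants, and the correct order of $A'$, left open in \cite{JSS}, is $A+\gamma\sqrt A$.

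(3) We do not treat shifts of superpolynomial norm or entries with different distributions, so our theorems do not contain those of \cite{Jain21,JSS,LTV}. Nor do we find sharp constants. For $M=0$ and random signs, these were recently obtained in \cite{HC,Gong}.
\end{remark}

The proof studies the set of frequencies $\theta\in\C$ at which $\Re(\theta v)$ is near $\Z^n$, where $v$ is almost orthogonal to $n-1$ rows. A shift of norm $L$ costs a factor $L/\sqrt n$ per real dimension in a union bound. For this reason the least common denominator method of \cite{RV08} excludes only frequencies at distance $O(n/L)$ from the lattice. We allow the other frequencies to exist and bound their number. A counting theorem shows that the level sets of the distance grow polynomially, and this lets us cover them by few small sets. A separate argument recovers the factor $\sqrt n$ when the singular vectors are localized, as they are in the example above. For noise with a sufficiently regular density, that factor was obtained by Tikhomirov \cite{Tik20} by a different method. Other borrowed ideas are credited where they are used.

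\medskip\noindent{\bf Organization:} Section~\ref{sec:tools} contains the tools; the proofs of the last three are in Appendices~\ref{app:count} and~\ref{app:vol}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:poly} in Section~\ref{sec:poly}.

\medskip\noindent{\bf Notation:} We put $L=Kn$ and $M_n=M+N_n$, and assume that $n$ is large. Unless stated otherwise, $C,c>0$ depend only on $z,\gamma$ and may change from line to line. We write $x\cdot y=\sum x_jy_j$, $\ex(x)=\exp(2\pi i\Re x)$ and $\|t\|_\T=\dist(t,\Z)$. The norm $\|\cdot\|$ is the Euclidean or operator norm. The restriction of a vector $v$ to a set $J$ of coordinates is $v_J$. Area in $\C$ is $|\cdot|$, Lebesgue measure in $\C^m$ is $\vol$, and cardinality is $\#$. The closed $r$-neighbourhood of $\W\subset\C^m$ is $\W^r$. Finally, $Z$ is a vector of independent copies of $z$, of whatever dimension is needed.

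\section{Tools and auxiliary results}\label{sec:tools}

\subsection{Anti-concentration}

The L\'evy concentration function of a vector $w$ is $\rho_r(w)=\sup_{x\in\C}\Pr(|Z\cdot w-x|\le r)$.

Let $\tilde z$ be the difference of two independent copies of $z$. Fix $b\in(0,1)$ with $\Pr(b\le|\tilde z|\le1/b)\ge b$, and let $\zeta$ be $\tilde z$ conditioned on this event. If $\kappa=2$, take $b$ so small that also $\Pr(|\Im(\zeta'/\zeta)|\ge b)\ge b$, where $\zeta'$ is an independent copy of $\zeta$. For $w\in\C^k$ and $\theta\in\C$, put
\[
D_w(\theta)=\dist(\Re(\theta w),\Z^k),\qquad\psi(w)^2=\E D_w(\zeta)^2 .
\]
The following form of Esseen's inequality controls two small-ball events at once. Joint estimates of this type are central in \cite{CJMS}. Ours is simpler because we can afford a loss in the exponent.

\begin{lemma}\label{lem:fourier}
There are $C,c_1>0$, depending only on $z$, with the following property. Let $x,y,f\in\C^k$ with $\|f\|\le1$, let $G$ be a matrix with $k$ rows and $\|G\|\le1$, and let $X=x+Z$. Then, for $\epsilon>0$,
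\[
\E\Bigl[(1+|Z\cdot f|^2)\,e^{-\pi\|G^TX\|^2}\,\one_{|X\cdot y|\le\epsilon}\Bigr]\le Ce^{-c_1\|G\|_{\HS}^2}\,\Xi(y,\epsilon),
\]
where $\Xi(y,\epsilon)=\epsilon^2\int_{|\theta|\le1/\epsilon}e^{-c_1\psi(\theta y)^2}d\theta$.
\end{lemma}

\begin{proof}
We use $8\|t\|_\T^2\le1-\cos2\pi t\le2\pi^2\|t\|_\T^2$. For $\xi\in\C^k$, let $d_j=1-|\E\ex(z\xi_j)|^2$ and $S=\sum d_j$. Then $|\E\ex(z\xi_j)|\le e^{-d_j/2}$ and $S\ge8b\psi(\xi)^2$. Since $z$ is centered, Cauchy--Schwarz bounds $|\E z\ex(z\xi_j)|$ and $|\E\bar z\ex(z\xi_j)|$ by $\sqrt{d_j}$. Expanding the square gives
\begin{equation}\label{eq:char}
\bigl|\E(1+|Z\cdot f|^2)\ex(Z\cdot\xi)\bigr|\le Ce^{-S/2}\Bigl(1+\Bigl(\sum|f_j|\sqrt{d_j}\Bigr)^2\Bigr)\le C(1+S)e^{-S/2}\le Ce^{-2b\psi(\xi)^2}.
\end{equation}

Let $Y$ be a complex Gaussian vector with density $e^{-\pi\|Y\|^2}$, and put $F=\psi(\xi+GY)$. If $Y_0$ is a real standard Gaussian and $0\le\sigma\le1/b$, then
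\[
\E[1-\cos2\pi(t+\sigma Y_0)]=1-e^{-2\pi^2\sigma^2}\cos2\pi t\ge c(\|t\|_\T^2+\sigma^2).
\]
Applying this in each coordinate gives $\E F^2\ge c(\psi(\xi)^2+\|G\|_{\HS}^2)$. As $F$ is a $(1/b)$-Lipschitz function of $Y$, Gaussian concentration gives $(\E F)^2\ge\E F^2-C$ and $\Pr(F\le\E F/2)\le e^{-c(\E F)^2}$. Hence
\begin{equation}\label{eq:gauss}
\E e^{-2bF^2}\le C\exp\bigl(-c_1\psi(\xi)^2-c_1\|G\|_{\HS}^2\bigr).
\end{equation}

Let $h$ be the convolution square of the indicator of $\{|\theta|\le1/10\}$. Then $\one_{|u|\le\epsilon}\le C\epsilon^2\int h(\epsilon\theta)\ex(\theta u)\,d\theta$ for all $u\in\C$. Also $e^{-\pi\|G^TX\|^2}=\E_Y\ex(X\cdot GY)$. Insert these two formulas, apply \eqref{eq:char} at $\theta y+GY$, and then apply \eqref{eq:gauss} with $\xi=\theta y$.
\end{proof}

Clearly $\Xi\le\pi$. The lemma and Jensen's inequality give
\begin{equation}\label{eq:esseen}
\rho_\epsilon(y)\le C\,\Xi(y,\epsilon),\qquad\Xi(y,\epsilon)\le C\epsilon^2\int_{|\theta|\le1/(b\epsilon)}e^{-c_1D_y(\theta)^2}d\theta .
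\end{equation}

\subsection{Level sets of frequencies}

Following Hal\'asz \cite{Halasz}, we study the last integral through level sets. In this subsection $w\in\C^m$ with $m\le n$ and $\|w\|\le1$. For $R>0$, put $c_0=c_1/2$ and
\begin{gather*}
\nu(\theta)=\bigl(D_w(\theta)^2+|\theta|^2/R^2\bigr)^{1/2},\qquad T_\alpha=T_\alpha(w,R)=\{\theta\in\C:\nu(\theta)\le\alpha\},\\
\I=\I(w,R)=\int_\C e^{-c_0\nu(\theta)^2}d\theta,\qquad\Phi(w,R)=\I(w,R)/R^2 .
\end{gather*}
The function $\nu$ is even and subadditive. In particular $|T_{k\alpha}|\ge k^2|T_\alpha|$ for positive integers $k$. We have $c\min(1,R^{-2})\le\Phi(w,R)\le C$ and $\Phi(w,R/L)\le L^2\Phi(w,R)$. By \eqref{eq:esseen},
\begin{equation}\label{eq:stable}
\rho_{1/R}(w')\le C\Phi(w,R)\qquad\text{whenever }\|w'-w\|\le2/R .
\end{equation}
We fix the parameters
\[
g_0=21\gamma,\quad\alpha_1=\sqrt{(g_0+1)\log n/c_0},\quad\beta_0=n^{0.01},\quad\beta_1=n^{0.499},\quad\alpha_0=\sqrt n/100,
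\]
and a sufficiently small constant $c_2>0$, depending on $z$ and $\gamma$.

\begin{definition}
The \emph{growth exponent} $g(w,R)$ is defined by $|T_{\alpha_0}|=n^{g(w,R)}\I$. The pair $(w,R)$ is \emph{tame} if $1\le R\le e^{c_2n}$ and $g(w,R)\le g_0$. It is \emph{regular} if $\|\Re(\theta w_l)\|_\T\le1/10$ for every $\theta\in T_{\beta_0}$ and every $l$.
\end{definition}

We have $g(w,1)\le2$. The function $g(w,R)$ is continuous in $R$, because each set $\{\nu=\alpha\}$ is a finite union of arcs of ellipses.

For a tame pair, $T_{\alpha_0}\setminus T_{\alpha_1}$ contributes at most $\I/n$ to $\I$. The complement of $T_{\alpha_0}$ contributes at most $CR^2e^{-c_0\alpha_0^2/2}=o(1)$. Therefore
\begin{equation}\label{eq:tame}
\I\le2\int_{T_{\alpha_1}}e^{-c_0\nu^2}\le2|T_{\alpha_1}|,\qquad|T_{\alpha_0}|\le2n^{g(w,R)}|T_{\alpha_1}| .
\end{equation}

For a regular pair, let $p(\theta)\in\Z^m$ be the point nearest to $\Re(\theta w)$. Then $p$ is locally constant on $T_{\beta_0}$, and $p(\theta+\theta')=p(\theta)+p(\theta')$ for $\theta,\theta'\in T_{\beta_0}$. By induction,
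\begin{equation}\label{eq:homog}
\nu(k\theta)=k\nu(\theta)\qquad\text{for all positive integers $k$ with }k\nu(\theta)\le\beta_0 .
\end{equation}

\begin{lemma}\label{lem:regular}
Let $(w,R)$ be tame, and put $g=\max(1,g(w,R))$. By deleting at most $n^{0.1}$ coordinates of $w$, one can obtain a vector $w'$ such that:
\begin{enumerate}
\item[(i)] $(w',R)$ is regular;
\item[(ii)] for $0<\alpha'\le1\le\alpha\le\alpha_0/3$, the set $T_\alpha(w',R)$ is a union of at most $(2\alpha/\alpha')^{C_1g}$ sets of $\nu$-diameter at most $\alpha'$. Here $\nu$ refers to $(w',R)$, and $C_1$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $w'$ obtained by at most $n^{0.1}$ deletions, and any $\alpha\in[\alpha_1,\alpha_0/2]$,
\begin{equation}\label{eq:sandwich}
T_{\alpha_1}(w,R)\subset T_\alpha(w',R)\subset T_{\alpha_0}(w,R).
\end{equation}
By \eqref{eq:tame}, all these areas are within a factor $2n^g$ of each other. In the rest of the proof, $\nu$ and $T_\alpha$ refer to $(w',R)$.

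(i) Let $h=\lceil100(g_0+1)\rceil$ and $\lambda_j=2^j\beta_0$. Consider
\[
\Psi(w')=\sum_{j=1}^h\log\int_\C(\lambda_j^2-\nu(\theta)^2)_+\,d\theta .
\]
By \eqref{eq:sandwich}, $\Psi$ varies in an interval of length $O(\log n)$. No summand decreases when a coordinate is deleted.

Suppose that $\|\Re(\theta_0w'_l)\|_\T>1/10$ for some $\theta_0\in T_{\beta_0}$. Choose $1\le j\le h$ with $|T_{\lambda_j}|\le n^{0.01}|T_{\lambda_{j-1}}|$. For $\theta\in T_{\lambda_{j-1}}$, both $\theta$ and $\theta+\theta_0$ lie in $T_{\lambda_j}$, and one of them satisfies $\|\Re(\,\cdot\,w'_l)\|_\T\ge1/20$. So deleting the coordinate $l$ increases the $j$th integral by at least
\[
\int_{T_{\lambda_j}}\|\Re(\theta w'_l)\|_\T^2\,d\theta\ge|T_{\lambda_{j-1}}|/800 .
\]
This increases $\Psi$ by at least $cn^{-0.03}$. Starting from $w$, we therefore reach a regular pair after $O(n^{0.03}\log n)$ deletions.

(ii) By \eqref{eq:sandwich} and the pigeonhole principle, there is $\beta\in[n^{0.005},\beta_0/10]$ with $|T_{10\beta}|\le e^{501g}|T_\beta|$. Let $S$ have diameter at most $s\le\beta$. Take points $\theta_1,\dots,\theta_q\in S$ at mutual distances greater than $s/4$, and put $k=\lceil8\beta/s\rceil$. By \eqref{eq:homog}, the points $k(\theta_j-\theta_1)$ lie in $T_{9\beta}$ and have mutual distances greater than $2\beta$. The corresponding translates of $T_\beta$ are disjoint subsets of $T_{10\beta}$, so $q\le e^{501g}$. Hence $S$ is a union of $e^{501g}$ sets of diameter at most $s/2$.

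Iterating this proves (ii) when $2\alpha\le\beta$. If $2\alpha>\beta$, first cover $T_\alpha$ by sets of diameter at most $\beta$. By the same packing argument, their number can be taken to be at most $|T_{\alpha+\beta/4}|/|T_{\beta/4}|\le2n^g\le(2\alpha)^{201g}$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $(w,R)$ be tame and regular. Let $\sigma_1\ge\sigma_2$ be the singular values of the real-linear map $\theta\mapsto\Re(\theta w)$. Then
\[
|T_{\beta_1}|\ge n^{1.007}\,\I\qquad\text{or}\qquad\I\le\frac{C}{(\sigma_1+1/R)(\sigma_2+1/R)} .
\]
\end{lemma}

\begin{proof}
Let $\Sigma=p(T_{\alpha_1})$. If $\Sigma=\{0\}$, then $\nu(\theta)^2=\|\Re(\theta w)\|^2+|\theta|^2/R^2$ on $T_{\alpha_1}$. The second alternative then follows from \eqref{eq:tame} by evaluating a Gaussian integral.

Suppose that $\#\Sigma\ge2$, and let $\mathcal E=\{\theta:\|\Re(\theta w)\|^2+|\theta|^2/R^2\le1\}$. The ellipse $\beta_0\mathcal E$ is a connected subset of $T_{\beta_0}$, so $p$ vanishes on it. Each fibre of $p$ in $T_{\alpha_1}$ lies in a translate of $2\alpha_1\mathcal E$. Thus $|T_{\alpha_1}|\le4\alpha_1^2|\mathcal E|\,\#\Sigma$.

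Put $k=\lfloor\beta_0/(2\alpha_1)\rfloor$. The set $p(T_{\beta_0/2})$ contains the $k$-fold sumset of $\Sigma$, which has at least $k\,\#\Sigma/2$ elements. The fibre in $T_{\beta_0}$ over each of them contains a translate of $(\beta_0/2)\mathcal E$. Hence $|T_{\beta_0}|\ge c(\beta_0/\alpha_1)^3|T_{\alpha_1}|$, and
\[
|T_{\beta_1}|\ge c(\beta_1/\beta_0)^2|T_{\beta_0}|\ge c\beta_1^2\beta_0\alpha_1^{-3}\,\I\ge n^{1.007}\,\I.\qedhere
\]
\end{proof}

\subsection{A counting theorem}

The next theorem plays the role that the counting results of \cite{FJLS,Jain21} play in \cite{Jain19}. It says that vectors with large level sets are rare, and it holds for exponentially large $R$.

\begin{theorem}\label{thm:count}
Let $0.9n\le m\le n$, $R_0\ge1$ and $t,t'>0$. Let $\W$ be the set of $w\in\C^m$, $\|w\|\le1$, for which there is $R\in[R_0,2R_0]$ such that $(w,R)$ is tame, $|T_{\beta_1}|\ge t$ and $|T_{\alpha_0}|\ge t'$. Then
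\[
\vol(\W^{1/R_0})\le\bigl(n^{0.001}\,t^{-4/5}\,t'^{-1/5}\bigr)^m .
\]
\end{theorem}

\subsection{Volumes in place of nets}

Let $B=M'+N'$ be an $(n-1)\times n$ matrix, where $M'$ is fixed, $\|M'\|\le L$, and $N'$ consists of independent copies of $z$. Let $\mathcal D$ be the event that the columns $N'_j$ satisfy $\prod_j(1+\|N'_j\|^2/n)\le4^n$. By Markov's inequality, $\Pr(\mathcal D^c)\le2^{-n}$. Column weights of this kind were used to handle heavy tails in \cite{RT,Livshyts}.

\begin{lemma}\label{lem:union}
Let $J\subset[n]$, $m=n-\#J\ge0.9n$ and $\W\subset\C^{J^c}$. Suppose that $0<\eta\le Lr\le s\sqrt n$, and that $\rho_s(w')\le\rho$ for all $w'\in\W^r$, where $\rho\ge e^{-n}$. Then, with $C$ an absolute constant,
\[
\Pr\bigl(\mathcal D\text{ holds and }\exists v:\ \|Bv\|\le\eta,\ v_{J^c}\in\W\bigr)\le(Cn\rho/r^2)^m\vol(\W^r).
\]
\end{lemma}

\begin{lemma}\label{lem:sparse}
There are $\delta,c_3>0$, depending only on $z$, for which the following holds with probability at least $1-Ce^{-cn}$. Every unit vector $v$ with $\|Bv\|\le1$ satisfies
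\[
\|v_{J^c}\|\ge\tau:=c_3/(K\sqrt n)\qquad\text{for all $J\subset[n]$ with }\#J\le\delta n .
\]
\end{lemma}

Lemma~\ref{lem:sparse} is a complex, finite-variance version of estimates in \cite{Tik16,JSS,Dong}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We may assume that $e^{-c_2n/2}\le\eta\le n^{-1/2}$. Larger $\eta$ are trivial, and smaller $\eta$ follow by monotonicity, since $K^{C_0\gamma}$ is polynomial in $n$. Put $R_{\max}=\sqrt n/\eta$, so that $R_{\max}\le e^{c_2n}$.

Call a unit vector $v$ \emph{almost null} for $B$ if $\|Bv\|\le\eta$. For a unit vector $v$, let $a(v)$ be the least $a$ with $\sum_{|v_j|\le a}|v_j|^2\ge1/2$. Then
\begin{equation}\label{eq:median}
(2n)^{-1/2}\le a(v)\le1,\qquad\sum_{|v_j|\ge a(v)}|v_j|^2\ge1/2 .
\end{equation}
The theorem is a consequence of two propositions.

\begin{proposition}\label{prop:reduction}
Suppose that for every $M'$ with $\|M'\|\le L$, with probability at least $1-q$, every almost null vector $y$ of $B$ satisfies $\Xi(y,2\eta/a(y))\le p_0$. Then $\Pr(s_n(M_n)\le\eta)\le Cp_0+2nq$.
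\end{proposition}

\begin{proposition}\label{prop:structure}
With probability at least $1-Ce^{-cn}$, every almost null vector $v$ of $B$ and every $\epsilon\in[\eta,1]$ satisfy $g:=\max\{1,g(v,2/(b\epsilon))\}\le g_0$ and
\[
\Xi(v,\epsilon)\le CK^{2C_1g}\bigl(\epsilon(1+a(v)/\tau)\bigr)^\kappa+Ce^{-cn}.
\]
For every $z$, the same bound also holds with $1$ in place of $\kappa$.
\end{proposition}

Indeed, for $\epsilon=2\eta/a(v)$, \eqref{eq:median} gives $\epsilon(1+a(v)/\tau)\le CK\sqrt n\,\eta$. If $\epsilon>1$, we use $\Xi\le\pi\le C(\sqrt n\,\eta)^\kappa$ instead. So Proposition~\ref{prop:reduction} applies with
\[
p_0=CK^{2C_1g_0+2}(\sqrt n\,\eta)^\kappa+Ce^{-cn},\qquad q=Ce^{-cn},
\]
and Theorem~\ref{thm:main} follows.

\subsection{Reduction to almost null vectors}

The first step below refines the conditioning argument of \cite{LPRT}, which is also used in \cite{Jain19}. The second step avoids a union bound over the rows.

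\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
If $s_n(M_n)\le\eta$, there are unit vectors $u,v$ with $\|M_nv\|\le\eta$ and $\|M_n^Tu\|\le\eta$. The matrix $M_n^T$ satisfies the same hypotheses as $M_n$. At the cost of a factor $2$, it therefore suffices to consider the event $\mathcal A$ that such a pair exists with $a(v)\le a(u)$.

\emph{Step 1.} Let $X_i$ be the $i$th row of $M_n$, and let $B_i$ be the matrix of the other rows. Choose an almost null vector $y_i$ of $B_i$, as a measurable function of $B_i$, that minimizes the lower semicontinuous function $a$. Let $\mathcal S_i$ be the event $|X_i\cdot y_i|\le2\eta/a(y_i)$.

On $\mathcal A$ we have $a(y_i)\le a(v)\le a(u)$. Also
\[
|u_i|\,|X_i\cdot y_i|\le\|M_n^Tu\|+\|B_iy_i\|\le2\eta .
\]
So $\mathcal S_i$ holds whenever $|u_i|\ge a(u)$.

Let $\Pi_i(\sigma)$ be the $i$th diagonal entry of $\sigma^2(M_nM_n^*+\sigma^2)^{-1}$. It is nondecreasing in $\sigma$. Since $\|M_n^*\bar u\|\le\eta$, Cauchy--Schwarz gives $|u_i|^2\le2\Pi_i(\eta)$. By \eqref{eq:median},
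\begin{equation}\label{eq:weights}
\one_{\mathcal A}\le4\sum_i\one_{\mathcal S_i}\Pi_i(\eta).
\end{equation}

\emph{Step 2.} Fix $i$, and condition on $B_i$ with $\Xi(y_i,2\eta/a(y_i))\le p_0$. Write $X_i=x+Z$, and put
\[
G_\sigma=\sigma(B_i^*B_i+\sigma^2)^{-1/2},\qquad Q_\sigma(X)=\|G_\sigma^TX\|^2,\qquad F_i(\sigma)=\|G_\sigma\|_{\HS}^2 .
\]
Then $\|G_\sigma\|\le1$ and $1\le F_i\le n$. The Schur complement formula and the inequality $B_i^*B_i\preceq M_n^*M_n$ give
\begin{equation}\label{eq:schur}
\Pi_i(\sigma)=\frac{\sigma^2}{\sigma^2+Q_\sigma(X_i)},\qquad\sum_j\Pi_j(\sigma)\le F_i(\sigma).
\end{equation}
Let $\sigma_k=\sigma_{i,k}$ be the least $\sigma\in[\eta,1]$ with $F_i(\sigma)\ge k$, or $1$ if there is none. Thus $\sigma_1=\eta$ and $\sigma_{n+1}=1$. Let $\mathcal K_i=\{k\ge2:\sigma_{k-1}<\sigma_k\}$. For $k\in\mathcal K_i$ we have $F_i(\sigma_{k-1})\ge k-1$ and $F_i(\sigma_k)\le k$.

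Choose $f_k$ with $\|f_k\|\le1$ such that $|x\cdot f_k|^2=Q_{\sigma_k}(x)$ and $|X\cdot f_k|^2\le Q_{\sigma_k}(X)$ for all $X$. One can take $G_{\sigma_k}$ applied to a suitable unit vector. Then
\[
1+Q_{\sigma_k}(x)\le2\,(1+Q_{\sigma_k}(X_i))\,(1+|Z\cdot f_k|^2).
\]
Consider the first $k$ with $\sigma_k^2+Q_{\sigma_k}(X_i)\ge1$. If $k=1$, then $\Pi_i(\eta)\le\eta^2$. Otherwise $k\in\mathcal K_i$, $Q_{\sigma_{k-1}}(X_i)<1$, and $\Pi_i(\eta)\le\Pi_i(\sigma_k)\le2\sigma_k^2/(1+Q_{\sigma_k}(X_i))$. In all cases,
\[
\Pi_i(\eta)\le\eta^2+C\sum_{k\in\mathcal K_i}\frac{\sigma_k^2}{1+Q_{\sigma_k}(x)}\,(1+|Z\cdot f_k|^2)\,e^{-\pi Q_{\sigma_{k-1}}(X_i)} .
\]
For $k\in\mathcal K_i$ we have $\E[Q_{\sigma_k}(X_i)\mid B_i]\le Q_{\sigma_k}(x)+k$. By Jensen's inequality, the fraction above is at most $(k+1)\E[\Pi_i(\sigma_k)\mid B_i]$. Lemma~\ref{lem:fourier} now gives
\begin{equation}\label{eq:row}
\E[\one_{\mathcal S_i}\Pi_i(\eta)\mid B_i]\le Cp_0\Bigl(\eta^2+\sum_{k\in\mathcal K_i}ke^{-c_1k}\,\E[\Pi_i(\sigma_{i,k})\mid B_i]\Bigr).
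\end{equation}

\emph{Step 3.} For each $k$, deterministically,
\[
\sum_{i:\,k\in\mathcal K_i}\Pi_i(\sigma_{i,k})\le k .
\]
To see this, take the index $i$ in the sum with the largest $\sigma_{i,k}$, and use monotonicity and \eqref{eq:schur}. Summing \eqref{eq:row} over $i$ and using \eqref{eq:weights}, we obtain
\[
\Pr(\mathcal A)\le nq+Cp_0\Bigl(n\eta^2+\sum_kk^2e^{-c_1k}\Bigr)\le nq+Cp_0.\qedhere
\]
\end{proof}

\subsection{Dealing with fast-growing level sets}

Comparing concentration at the scales $1/R$ and $L/R$ goes back to Tao and Vu \cite{TV08,TV10}. The new feature here is a gain that is exponential in the growth exponent.

\begin{proposition}\label{prop:growth}
The following holds with probability at least $1-Ce^{-cn}$. If $v$ is almost null, $\#J\le n/10$, $w=v_{J^c}$ and $1\le R\le R_{\max}$, then $(w,R)$ is tame and
\begin{equation}\label{eq:master}
\Phi(w,R)\le n^{2-g(w,R)/5}\,\Phi(w,R/L).
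\end{equation}
\end{proposition}

\begin{proof}
We first exclude tame pairs that violate \eqref{eq:master}. Sort them by $J$ and by the powers of two $R_0,t,t',\rho$ for which
\[
R\in[R_0,2R_0),\quad\I(w,R)\in[2t,4t),\quad|T_{\alpha_0}|\in[t',2t'),\quad\Phi(w,R/L)\in[\rho,2\rho).
\]
There are at most $C^n$ classes. In a nonempty class, the failure of \eqref{eq:master} gives $t^{4/5}t'^{1/5}\ge cn^2R_0^2\rho$.

By \eqref{eq:tame} we have $|T_{\beta_1}|\ge t$, so Theorem~\ref{thm:count} applies to the vectors in the class. Apply Lemma~\ref{lem:union} with $r=1/R_0$ and $s=L/R_0$. By \eqref{eq:stable}, the concentration function is at most $C\rho$ on the $r$-neighbourhood of the class. So the probability that $\mathcal D$ holds and the class contains $v_{J^c}$ for some almost null $v$ is at most
\[
\bigl(Cn\rho R_0^2\cdot n^{0.001}t^{-4/5}t'^{-1/5}\bigr)^m\le n^{-m/2}.
\]
The sum over all classes is at most $e^{-n}$.

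Outside this event and $\mathcal D^c$, every tame pair under consideration satisfies \eqref{eq:master}. Since $\Phi(w,R/L)\le n^{2\gamma}\Phi(w,R)$, it then satisfies $g(w,R)\le10+10\gamma<g_0$. As $g(w,\cdot)$ is continuous and $g(w,1)\le2$, it never reaches $g_0$ on $[1,R_{\max}]$.
\end{proof}

\subsection{Dealing with vectors near a lattice}

Let $\Omega=\{\omega\in\C:|\omega|\le b^{-2},\ |\Im\omega|\ge b\}$, and note that $i\in\Omega$. For $\omega\in\Omega$, put
\[
D^\omega_w(\theta)=\bigl(D_w(\theta)^2+D_w(\omega\theta)^2\bigr)^{1/2},\qquad\Lambda_\omega=\{x\in\C:\Re x,\ \Re(\omega x)\in\Z\}.
\]
Up to constants depending on $b$, the quantity $D^\omega_w(\theta)$ is the distance from $\theta w$ to $\Lambda_\omega^m$. Distinct points of $\Lambda_\omega$ are at least $b^2$ apart. Also
\begin{equation}\label{eq:nowrap}
D^\omega_w(\theta)\ge c|\theta|\,\|w_S\|\qquad\text{if $|\theta w_l|\le b^2/2$ for all }l\in S .
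\end{equation}

\begin{proposition}\label{prop:lattice}
There is $c_4\in(0,1)$ such that, with $\alpha_*=c_4/K$, the following holds with probability at least $1-Ce^{-cn}$. Let $v$ be almost null, and let $v'$ be obtained from $v$ by deleting at most $n^{0.1}$ coordinates. If $\omega\in\Omega$, $|\theta|\le2R_{\max}$ and $D^\omega_{v'}(\theta)\le\alpha_*$, then $|\theta|\le1/\tau$.
\end{proposition}

\begin{proof}
We work on $\mathcal D$ and on the events of Lemma~\ref{lem:sparse} and Proposition~\ref{prop:growth}. Suppose first that at most $\delta n/2$ coordinates satisfy $|\theta v_l|>b^2/2$. Then \eqref{eq:nowrap} and Lemma~\ref{lem:sparse} give $c|\theta|\tau\le\alpha_*$, which suffices if $c_4$ is small. We show that the opposite case is exponentially unlikely.

Let $H$ be a large constant, and take $c_4$ small in terms of $H$. In the rest of the proof, $C$ and $c$ do not depend on $H$ or $c_4$. Round $\theta$ and $\omega$ to fixed $e^{-n}$-nets of their ranges, so that $D^\omega_{v'}(\theta)\le2\alpha_*$. Put $R=H|\theta|/\sqrt n$. Since $|\theta|\ge c\sqrt n$, we have $1\le R\le R_{\max}$. By Proposition~\ref{prop:growth} and Lemma~\ref{lem:regular}, further deletions give $w=v_{J^c}\in\C^m$, with $\#J\le2n^{0.1}$, such that
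\[
(w,R)\text{ is tame and regular},\qquad\|\theta w\|\ge c\sqrt n,\qquad\dist(w,\theta^{-1}\Lambda_\omega^m)\le r:=C\alpha_*/|\theta| .
\]
Our choice of $c_4$ ensures $\eta\le Lr\le\sqrt n/R$. In particular $r\le1/(R\sqrt n)$.

Sort all vectors $w$ with these properties by $J,\theta,\omega$, by the power of two $t$ with $\I(w,R)\in[t,2t)$, and by which alternative of Lemma~\ref{lem:dichotomy} holds.

In the second alternative we record more. There is $\varphi$ for which $\Re(e^{i\varphi}w)$ and $\Im(e^{i\varphi}w)$ have norms $\sigma_1$ and $\sigma_2$. We record $\varphi$ to within $1/R$, together with powers of two $\ell_j\in[\sigma_j+H/R,\,2(\sigma_j+H/R)]$ for $j=1,2$. This division by the sizes of the real and imaginary parts is in the spirit of \cite{RV16}.

There are at most $C^n$ classes. Let $\W$ be a nonempty one, and let $\U=\W^r\cap\theta^{-1}\Lambda_\omega^m$. Then $\vol(\W^r)\le\#\U\,(Cr^2/n)^m$. Apply Lemma~\ref{lem:union} with $s=1/R$, using \eqref{eq:stable}. The probability associated with $\W$ is at most $\#\U\,(Ct/R^2)^m$. It is therefore enough to prove
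\begin{equation}\label{eq:U}
\#\U\le\bigl(CR^2/(Ht)\bigr)^m,
\end{equation}
since the sum over all classes is then at most $e^{-n}$ for large $H$.

\emph{First alternative.} The polydiscs of radius $1/(2R\sqrt n)$ about the points of $\U$ are disjoint and lie in $\W^{1/R}$. Apply Theorem~\ref{thm:count} with both lower bounds equal to $n^{1.007}t$. This gives
\[
\#\U\le\bigl(CnR^2\cdot n^{0.001}/(n^{1.007}t)\bigr)^m,
\]
which implies \eqref{eq:U}.

\emph{Second alternative.} The open polydiscs of radius $b^2/(2|\theta|)$ about the points of $\U$ are disjoint. They lie in
\[
\{x\in\C^m:\|\Re(e^{i\varphi}x)\|\le3\ell_1,\ \|\Im(e^{i\varphi}x)\|\le3\ell_2\},
\]
a set of volume at most $(C\ell_1\ell_2/n)^m$. Hence $\#\U\le(C\ell_1\ell_2R^2/H^2)^m$.

Since $\sigma_1\ge\|w\|/\sqrt2\ge cH/R$, we have $\ell_1\le C\sigma_1$. Also $\ell_2\le2H(\sigma_2+1/R)$. By Lemma~\ref{lem:dichotomy}, $\ell_1\ell_2\le CH/t$, and \eqref{eq:U} follows.
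\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Work on the events of Propositions~\ref{prop:growth} and~\ref{prop:lattice}. Put $R=2/(b\epsilon)\in[1,R_{\max}]$ and $a=a(v)$. The pair $(v,R)$ is tame, so $g\le g_0$. Let $w$ be the vector obtained by applying Lemma~\ref{lem:regular} to $(v,R)$.

For $\omega\in\Omega$ and $1\le\alpha\le\alpha_0/4$, let
\[
U_\alpha=\{\theta:|\theta|\le R,\ D^\omega_v(\theta)\le\alpha\}.
\]
If $\theta\in U_\alpha$, then $\theta$ and $\omega\theta$ both lie in $T_{\alpha+b^{-2}}(w,R)$. Partition this set into at most $(CK\alpha)^{C_1g}$ parts of $\nu$-diameter at most $\alpha_*/2$. Classify the points $\theta\in U_\alpha$ by the parts containing $\theta$ and $\omega\theta$. Two points $\theta,\theta'$ in the same class satisfy $D^\omega_w(\theta-\theta')\le\alpha_*$. By Proposition~\ref{prop:lattice}, $|\theta-\theta'|\le1/\tau$.

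Each class is thus covered by $C(1+a/\tau)^2$ discs of diameter $b^2/(2a)$. Let $\theta,\theta'\in U_\alpha$ lie in one such disc. Applying \eqref{eq:nowrap} to the coordinates with $|v_l|\le a$ gives $c|\theta-\theta'|\le D^\omega_v(\theta-\theta')\le2\alpha$. Hence
\[
|U_\alpha|\le C\alpha^2(K\alpha)^{2C_1g}(1+a/\tau)^2 .
\]
Summing over integers $\alpha$, we obtain, uniformly in $\omega\in\Omega$,
\begin{equation}\label{eq:double}
\int_{|\theta|\le R}\exp\bigl(-\tfrac{bc_1}4D^\omega_v(\theta)^2\bigr)\,d\theta\le CK^{2C_1g}(1+a/\tau)^2+CR^2e^{-cn}.
\end{equation}

Suppose that $\kappa=2$, and put $\omega=\zeta'/\zeta$. Then
\[
\psi(\theta v)^2=\tfrac12\E D^\omega_v(\zeta\theta)^2\ge\tfrac b2\E[D^\omega_v(\zeta\theta)^2\mid\omega\in\Omega].
\]
By Jensen's inequality, $\Xi(v,\epsilon)$ is at most $C\epsilon^2$ times the right side of \eqref{eq:double}, as required.

For general $z$ we use a version of the doubling trick of \cite{Jain19}. For $|h|\le R$, let $\Gamma_h(\theta)^2=D_v(\theta)^2+D_v(i\theta+ih)^2$, and let $\theta_h$ minimize $\Gamma_h$ on $\{|\theta|\le R/2\}$. On this disc, $D^i_v(\theta-\theta_h)\le2\Gamma_h(\theta)$. Therefore
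\[
\Bigl(\int_{|\theta|\le R/2}e^{-c_1D_v(\theta)^2}d\theta\Bigr)^2\le\int_{|h|\le R}\int_{|\theta|\le R/2}e^{-c_1\Gamma_h(\theta)^2}d\theta\,dh\le\pi R^2\int_{|\theta|\le R}e^{-c_1D^i_v(\theta)^2/4}d\theta .
\]
Together with \eqref{eq:esseen} and \eqref{eq:double}, this gives the bound with exponent $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}\label{sec:poly}

Put $L=n^\gamma$ and $t=\lceil\sqrt{A+1}\rceil$. For $0\le j\le t$, let $R_j=n^{A+1}L^{30C_1t+1+j}$, and let $\eta=1/R_t$. Let $v$ be a unit vector in the kernel of $B$. On the events of Propositions~\ref{prop:structure} and~\ref{prop:growth}, we claim that $\rho_\eta(v)\le Cn^{-A-1}$.

Suppose that $g(v,R_j)\le15t$ for some $j$. Apply Proposition~\ref{prop:structure}, with exponent $1$, at $\epsilon=2/(bR_j)$. Since $\epsilon\ge\eta$,
\[
\rho_\eta(v)\le CL^{30C_1t+1}/R_j+Ce^{-cn}\le Cn^{-A-1}.
\]
Otherwise, \eqref{eq:master} gives $\Phi(v,R_j)\le n^{-t}\Phi(v,R_{j-1})$ for $1\le j\le t$. Then \eqref{eq:stable} gives $\rho_\eta(v)\le Cn^{-t^2}\le Cn^{-A-1}$. This proves the claim.

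If $s_n(M_n)\le\eta/\sqrt n$, then some row $X_i$ is within $\eta$ of the span of the other rows. So $|X_i\cdot v|\le\eta$ for every unit vector $v\in\ker B_i$. Conditioning on $B_i$ and summing over $i$, we get $\Pr(s_n(M_n)\le\eta/\sqrt n)\le Cn^{-A}$. Finally, $\eta/\sqrt n\ge n^{-A-C_0\gamma\sqrt A}$ for an absolute constant $C_0$. \qed

\appendix

\section{Proof of Theorem~\ref{thm:count}}\label{app:count}

We use the following form of Freiman's theorem. Applying such a theorem to a set of frequencies is an idea of Tao and Vu \cite{TV07}, and polynomial growth of sumsets is exploited in \cite{NV}. The use of dissociated sets and Riesz products follows Chang \cite{Chang}.

\begin{theorem}[Ruzsa \cite{Ruzsa}; see also {\cite[Chapter 5]{TVbook}}]\label{thm:ruzsa}
For every $\lambda\ge1$ there is $d$ with the following property. Let $X$ be a finite nonempty subset of a torsion-free abelian group with $\#(X+X)\le\lambda\,\#X$. Then $X+X-X-X$ contains a proper generalized arithmetic progression of rank at most $d$ and size at least $\#X/d$.
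\end{theorem}

Call a sequence \emph{dissociated modulo} a symmetric set $S$ if none of its nontrivial combinations with coefficients in $\{0,\pm1\}$ lies in $S$. We also use the elementary bound
\begin{equation}\label{eq:riesz}
1+\tfrac12\cos2\pi x\ge\exp\bigl(0.4-14\|x\|_\T^2\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $w'\in\W^{1/R_0}$, and let $(w,R)$ be a pair as in the statement with $\|w'-w\|\le1/R_0$. The notation $\nu,T_\alpha$ refers to $(w,R)$. We have $D_{w'}\le3\nu$ and $|w'_l|\le2$. Put $T'_\alpha=T_\alpha\cap\Z[i]$. Since $\nu(\theta)\le\sqrt2|\theta|$,
\[
|T_\alpha|\le\#T'_{\alpha+1},\qquad\#T'_\alpha\le|T_{\alpha+1}| .
\]
We attach some data to $w'$, and then bound the volume of the set of vectors with given data.

\emph{Step 1: a progression.} By \eqref{eq:tame} and the pigeonhole principle, there is $\beta\in[\beta_1,n^{0.4995}]$ with $|T_{20\beta}|\le C|T_\beta|$. So $T'_{2\beta}$ has bounded doubling. Theorem~\ref{thm:ruzsa} gives a proper progression $P\subset T'_{8\beta}$ of bounded rank with
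\[
ct\le c|T_\beta|\le\#P\le\#(P-P)\le C|T_\beta| .
\]
Its base point, generators and side lengths are bounded by $nR_0^2$, so there are at most $C^n$ possibilities for $P$.

Let $\mu(x)=\E_{\theta\in P}\ex(\theta x)$. This function is $\Z[i]$-periodic, and the integral of $|\mu|^2$ over a unit square is $1/\#P$. Let $E=\{l:|\mu(w'_l)|<1/2\}$. Each $l\in E$ has $\E_{\theta\in P}\|\Re(\theta w'_l)\|_\T^2\ge1/(4\pi^2)$, while $D_{w'}\le24\beta$ on $P$. Hence $\#E\le C\beta^2\le Cn^{0.999}$.

\emph{Step 2: the coordinates outside $E$.} Let $\theta_1,\dots,\theta_k\in T'_{2\alpha_0}$ be a maximal sequence that is dissociated modulo $P-P$. By maximality,
\begin{equation}\label{eq:k}
t'\le\#T'_{2\alpha_0}\le3^k\,\#(P-P)\le C3^k\,\#P .
\end{equation}
If $c_2$ is small, each $\theta_j$ has at most $nR_0^2\le e^{m/12}$ possible values. Consider the nonnegative function
\[
V(x)=|\mu(x)|^2\prod_{j=1}^k\bigl(1+\tfrac12\cos2\pi\Re(\theta_jx)\bigr).
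\]
By dissociativity, its integral over a unit square is also $1/\#P$. Since $D_{w'}(\theta_j)\le6\alpha_0$, \eqref{eq:riesz} gives
\[
\prod_{l\notin E}V(w'_l)\ge4^{-m}\exp\bigl(k(0.4(m-\#E)-504\alpha_0^2)\bigr)\ge4^{-m}e^{km/3}.
\]
By Markov's inequality, given $P,E,\theta_1,\dots,\theta_k$, the vector $w'_{E^c}$ lies in a set of volume at most
\begin{equation}\label{eq:outside}
C^ne^{-km/3}(\#P)^{-(m-\#E)} .
\end{equation}

\emph{Step 3: the coordinates in $E$.} Let $X=T'_{2\alpha_1}$. Then $\#(X+P)\le C\#P$, and $\#X\ge cn^{-g_0}\#P$ by \eqref{eq:tame}. By averaging, there is $s\in\Z[i]$ such that $X$ contains at least a proportion $n^{-g_0-1}$ of $s-P$.

Put $k_0=\lceil C'\log n\rceil$, where $C'$ is large in terms of $z$ and $\gamma$. Let $S=\{x:|\mu(x)|\ge3^{-k_0}\}$. This set is symmetric and periodic, and it has area at most $9^{k_0}/\#P$ in each unit square.

Suppose that $(w'_l)_{l\in F}$ is dissociated modulo $S$, with $\#F=k_0$. Expanding the product gives
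\[
\E_{\theta\in s-P}\prod_{l\in F}\bigl(1+\tfrac12\cos2\pi\Re(\theta w'_l)\bigr)\le1+3^{k_0}3^{-k_0}=2 .
\]
On the other hand, $D_{w'}\le6\alpha_1$ on $X$. By \eqref{eq:riesz}, the left side is at least $n^{-g_0-1}\exp(0.4k_0-504\alpha_1^2)$. This is a contradiction for large $C'$.

Take a maximal $E_0\subset E$ for which $(w'_l)_{l\in E_0}$ is dissociated modulo $S$. Then $\#E_0<k_0$. Every $w'_l$ with $l\in E\setminus E_0$ lies in one of at most $3^{k_0}$ translates of $S$, determined by $w'_{E_0}$. Given $P,E,E_0$, the vector $w'_E$ therefore lies in a set of volume at most
\begin{equation}\label{eq:inside}
C^n\,27^{k_0\#E}\,(\#P)^{k_0}\,(\#P)^{-\#E}\le C^nn^{m/2000}(\#P)^{-\#E}.
\end{equation}
Here we used $k_0\#E=o(n)$ and $\#P\le ne^{2c_2n}$, and took $c_2$ small in terms of $C'$.

\emph{Step 4: summation.} Multiply \eqref{eq:outside} and \eqref{eq:inside}, and sum over $E,E_0$ and $\theta_1,\dots,\theta_k$. A given pair $(P,k)$ contributes at most $C^nn^{m/2000}(e^{-k/4}/\#P)^m$. By \eqref{eq:k} and $\#P\ge ct$,
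\[
e^{-k/4}/\#P\le Ce^{-k/4}3^{k/5}\,t^{-4/5}t'^{-1/5}\le Ce^{-k/40}\,t^{-4/5}t'^{-1/5}.
\]
Summing over $k$ and $P$ completes the proof.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:union} and~\ref{lem:sparse}}\label{app:vol}

For a matrix, a subscript $J$ denotes the submatrix formed by the columns in $J$. Both proofs use the following consequence of Hadamard's inequality. If $\#J=k$, then
\begin{equation}\label{eq:ellipsoid}
\vol\{h\in\C^J:\|h\|^2+\|N'_Jh\|^2/n\le r^2\}\ge\frac{(\pi r^2)^k}{k!}\prod_{j\in J}(1+\|N'_j\|^2/n)^{-1}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
As a function of $B_J$, choose an $(m-1)\times(n-1)$ matrix $U$ with orthonormal rows such that $UB_J=0$. Let
\[
\mathcal V=\{w'\in\W^r:\|UB_{J^c}w'\|\le3s\sqrt n\}.
\]
Suppose that $\mathcal D$ holds and that $v$ is as in the statement. Every $h$ in the ellipsoid \eqref{eq:ellipsoid} for $J^c$ satisfies $\|B_{J^c}h\|\le2Lr$, and so $v_{J^c}+h\in\mathcal V$. Hence $\vol\mathcal V\ge(cr^2/n)^m$. By Markov's inequality and Fubini's theorem, it suffices to show that $\Pr(w'\in\mathcal V)\le C^n\rho^m$ for each fixed $w'\in\W^r$.

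This is a crude complex version of a result in \cite{RV15}. Condition on $B_J$. The vector $Y=B_{J^c}w'$ has independent coordinates. By the Cauchy--Binet formula, some set $S$ of $m-1$ columns of $U$ satisfies $|\det U_S|^2\ge2^{-n}$. Condition also on the coordinates of $Y$ outside $S$.

Add to each coordinate in $S$ an independent uniform point of the disc of radius $s$. This changes $\|UY\|$ by at most $s\sqrt n$, and the new coordinates have densities at most $\rho/(\pi s^2)$. Therefore
\[
\Pr(\|UY\|\le3s\sqrt n)\le\Bigl(\frac{\rho}{\pi s^2}\Bigr)^{m-1}2^n\,\frac{(16\pi s^2n)^{m-1}}{(m-1)!}\le C^n\rho^{m-1}.
\]
Since $\rho\ge e^{-n}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Fix a set $I$ of rows and a nonempty set $J$ of columns, each of size at most $\delta n$. Let $\Pi$ be the orthogonal projection of $\C^{n-1}$ onto the orthogonal complement of the vectors $e_i$, $i\in I$, and the columns of $M'_J$. For small $\delta$, its rank is at least $n/2$.

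For $u\ne0$, the linear map $N'_J\mapsto\Pi N'_Ju/\|u\|$ has operator norm at most $1$ and squared Hilbert--Schmidt norm at least $n/2$. Apply Lemma~\ref{lem:fourier}, with $y=f=0$, to the vector of entries of $N'_J$. For a small $c_5\in(0,1/2)$, depending only on $z$, this gives
\[
\Pr(\|\Pi N'_Ju\|\le2c_5\sqrt n)\le Ce^{-c_1n/4}\qquad\text{whenever }1/2\le\|u\|\le2 .
\]
Let $V$ be the volume of the set of $u\in\C^J$ with $1/2\le\|u\|\le2$ for which this event occurs. Let $\Delta=\prod_{j\in J}(1+\|N'_j\|^2/n)$ and $k=\#J$. Then
\[
\E V\le Ce^{-c_1n/4}(4\pi)^k/k!,\qquad\E\Delta\le2^k .
\]
If some unit vector $u$ has $\|\Pi N'_Ju\|\le c_5\sqrt n$, then \eqref{eq:ellipsoid} gives $V\Delta\ge(\pi c_5^2)^k/k!$. By Markov's inequality, applied to $V$ and to $\Delta$, this has probability at most
\[
\bigl(2^k+C(2/c_5)^{2k}\bigr)e^{-c_1n/8}.
\]
For small $\delta$ we can sum over all $I$ and $J$. So, with probability at least $1-Ce^{-cn}$, we have $\|\Pi N'_Ju\|\ge c_5\sqrt n\,\|u\|$ for all $I,J,u$.

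Now let $I$ be the set of rows of $N'$ whose squared norm exceeds $10n/\delta$. Each row belongs to $I$ with probability at most $\delta/10$, independently. So $\#I\le\delta n$ except with probability $(e/10)^{\delta n}$. For this $I$ we have $\|\Pi B\|\le L+n\sqrt{10/\delta}\le CL$. Hence every unit vector $v$ satisfies
\[
\|Bv\|\ge c_5\sqrt n\,\|v_J\|-CL\|v_{J^c}\| .
\]
If $\|v_{J^c}\|<\tau=c_3\sqrt n/L$ and $c_3$ is small, the right side exceeds $1$.
\end{proof}

\end{document}
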